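\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\zs}{0^*_{H^d_{\fm}(R)}}

\begin{document}

\title[Tight Hilbert coefficients]{Tight Hilbert coefficients as Hilbert coefficients\\ of a finite module}
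\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm)$ be an excellent, reduced, equidimensional local ring of prime characteristic and dimension at least two, and let $Q$ be a parameter ideal. When $Q$ is generated by parameter test elements, Dubey, Quy and Verma computed the tight Hilbert coefficients $e_i^*(Q)$ and deduced two criteria for F-rationality. We give a short proof of their theorem. Matlis duality provides a finite module $C$ over a Noether normalization of $\hat R$ such that $e_i^*(Q)=-e_i(C)$ for $i\ge 1$. The theorem then becomes the classical formula for the Hilbert function of a Buchsbaum module. For arbitrary $Q$, the same construction shows that $R$ is F-rational if and only if $R$ satisfies $S_2$ and $e_1^*(Q)=0$.
\end{abstract}

\maketitle

\section{Introduction}

Colengths of tight closures can detect F-rationality. Let $(R,\fm)$ be an excellent, reduced, equidimensional local ring of prime characteristic and dimension $d$, and let $Q$ be a parameter ideal. Goto and Nakamura \cite{GN} showed that $e_0(Q)\ge \ell(R/Q^*)$, and that equality forces $R$ to be F-rational. Goel, Mukundan and Verma \cite{GMV} considered all powers of $Q$. In analogy with the Hilbert coefficients $e_i(Q)$, they defined the \textit{tight Hilbert coefficients} by
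\[
\ell(R/(Q^n)^*)=\sum_{i=0}^d(-1)^ie_i^*(Q)\binom{n+d-1-i}{d-i}\qquad (n\gg0),
\]
and proved that $e_1^*(Q)=0$ characterizes F-rationality among Cohen-Macaulay rings. Huneke asked whether it does so among unmixed rings. Dubey, Quy and Verma found counterexamples, and proved the following positive results \cite[Theorem 4.5 and Corollary 4.6]{DQV}.

\begin{theorem}[\bf Dubey-Quy-Verma]\label{main}
Suppose that $(R,\fm)$ is excellent, reduced and equidimensional, of prime characteristic and dimension $d\ge2$, and that $Q$ is generated by a system of parameters consisting of parameter test elements. Put $h^j=\ell(H^j_\fm(R))$ for $j<d$. Then
\begin{enumerate}
\item[\rm(1)] $e_1^*(Q)=e_0(Q)-\ell(R/Q^*)+e_1(Q)$, and $e_i^*(Q)=e_i(Q)+e_{i-1}(Q)$ for $2\le i\le d$;
\item[\rm(2)] $e_1^*(Q)=\sum_{j=2}^{d-1}\binom{d-2}{j-2}h^j+\ell(\zs)$;
\item[\rm(3)] $e_i^*(Q)=(-1)^{i-1}\big[\sum_{j=0}^{d-i}\binom{d-i-1}{j-2}h^j+h^{d-i+1}\big]$ for $2\le i\le d-1$;
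\item[\rm(4)] $e_d^*(Q)=(-1)^{d-1}h^1$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\bf Dubey-Quy-Verma]\label{maincor}
For $R$ and $Q$ as in Theorem \ref{main},
\[
R\text{ is F-rational}\iff e_1^*(Q)=e_1(Q)\iff e_1^*(Q)=0\text{ and }\depth R\ge2.
\]
\end{corollary}

The proof in \cite{DQV} combines six results:
\begin{itemize}
\item the freeness of $Q^n/Q^nQ^*$ over $R/Q^*$, from colon capturing for monomial ideals;
\item Aberbach's equality $(Q^{n+1})^*=Q^nQ^*$ \cite{Ab};
\item the fact that parameter test elements form standard systems of parameters;
\item the formula of Ma and Quy for $\ell(Q^*/Q)$ \cite[Theorem 4.3]{MQ1}, proved with relative Frobenius actions on local cohomology;
\item the Goto-Nakamura theorem, for the corollary;
\item Schenzel's characteristic-free formula for ordinary Hilbert functions \cite{Sch,Tr}.
\end{itemize}

Our proof needs only the last of these, in the Buchsbaum case, and we include its proof. The idea is as follows. Take $R$ complete, and let $A=k[[x_1,\dots,x_d]]$, where $Q=(x_1,\dots,x_d)$. By Matlis duality there is an $A$-linear map from $R$ to a finite free module $G$ which kills exactly $\zs$ in top local cohomology. This map is injective, and $(Q^n)^*$ is the contraction of $(x_1,\dots,x_d)^nG$. So the tight Hilbert function of $Q$ can be read off from the ordinary Hilbert function of $C=G/R$. If the $x_i$ are parameter test elements, then $C$ is Buchsbaum, and (2)--(4) are Schenzel's formula for $C$.

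The closest earlier idea is due to Ma and Quy \cite[Section 2]{MQ1}. From the theorems that $R^+$ is a big Cohen-Macaulay algebra and computes the tight closure of parameter ideals, they deduce that the lower local cohomology modules of $R^+/R$ are $H^1_\fm(R),\dots,H^{d-1}_\fm(R),\zs$. Our $C$ is a finitely generated substitute for $R^+/R$ which requires neither theorem. For special rings, a finite Cohen-Macaulay overring plays the role of $G$ in \cite[Sections 3 and 5]{DQV} and \cite[Section 3]{HLQ}. Embeddings into Cohen-Macaulay modules are also a known tool for studying $e_1(Q)$; see \cite{GHV}.

The construction works for every parameter ideal, and this gives a further result.

\begin{theorem}\label{S2}
Let $R$ be as in Theorem \ref{main}, and let $Q$ be any parameter ideal. Then $R$ is F-rational if and only if $R$ satisfies $S_2$ and $e_1^*(Q)=0$.
\end{theorem}

This version of Huneke's question is stated as a conjecture in \cite[Conjecture 1.1]{HLQ}, following \cite{MQ2}, and is proved in \cite{HLQ} for Buchsbaum rings. We know of no earlier proof of the general case.

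Section \ref{prel} contains classical material. We construct $C$ in Section \ref{embed} and prove Theorem \ref{main} and Corollary \ref{maincor} in Section \ref{formulas}. Section \ref{huneke}, on which those proofs do not depend, contains the proof of Theorem \ref{S2} and two examples.

\subsection{Notation and conventions}
Local rings are Noetherian, and $\ell$ denotes length. A \textit{parameter ideal} is generated by a full system of parameters. The letter $q$ denotes a power of the characteristic $p$. We set $\binom ab=0$ for $b<0$.

\section{Preliminaries}\label{prel}

\subsection{Tight closure in excellent rings}
Let $(R,\fm)$ be excellent, reduced and equidimensional, of characteristic $p>0$ and dimension $d\ge1$, and let $R^\circ$ be its set of nonzerodivisors. Recall that $z\in I^*$ if there is $c\in R^\circ$ with $cz^q\in I^{[q]}$ for $q\gg0$. Likewise $\eta\in\zs$ if there is $c\in R^\circ$ with $cF^e(\eta)=0$ for $e\gg0$, where $F$ is the Frobenius action on $H^d_\fm(R)$. A \textit{parameter test element} is an element $c\in R^\circ$ such that $cI^*\subseteq I$ whenever $I$ is generated by all or part of a system of parameters. Thus the ideal $Q$ of Theorem \ref{main} satisfies
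\begin{equation}\label{test}
QJ^*\subseteq J\quad\text{for every parameter ideal }J\text{ of }R.
\end{equation}
We use four basic facts, which also form the background of \cite{DQV}.
\begin{enumerate}
\item[(T1)] For a system of parameters $y_1,\dots,y_d$, we have $z\in(y_1,\dots,y_d)^*$ if and only if the \v Cech class $[z/(y_1\cdots y_d)]$ lies in $\zs$ \cite[Proposition 3.3]{Sm94}.
\item[(T2)] $\hat R$ is reduced and equidimensional, by excellence, and $(I\hat R)^*=I^*\hat R$ for $\fm$-primary $I$ \cite[Proposition 10.3.18]{BH}.
\item[(T3)] $R$ has a parameter test element \cite[Theorem 6.1]{HH94}.
\item[(T4)] $R$ is F-rational, that is, its parameter ideals are tightly closed, if and only if $R$ is Cohen-Macaulay and $\zs=0$; see \cite{Sm97} or \cite[Section 2]{MQ1}.
\end{enumerate}

\begin{remark}\label{complete}
It suffices to prove our results for complete $R$. Indeed, $R$ and $\hat R$ have the same local cohomology, the same Hilbert and tight Hilbert functions by (T2), and the same $\zs$ by (T1) and (T2). So one is F-rational exactly when the other is. Every parameter ideal of $\hat R$ is extended from a parameter ideal of $R$, so \eqref{test} passes to $\hat R$ by (T2). By excellence, $R$ satisfies $S_2$ if and only if $\hat R$ does.
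\end{remark}

\subsection{Buchsbaum modules}
Let $(A,\fn)$ be any local ring of dimension $d$, let $M$ be a finite $A$-module, and put $h^j(M)=\ell(H^j_\fn(M))$. We call $M$ \textit{Buchsbaum over $A$} if
\[
(y_1,\dots,y_i)M:_My_{i+1}=(y_1,\dots,y_i)M:_M\fn\qquad(0\le i<d)
\]
for every system of parameters $y_1,\dots,y_d$ of $A$. We do not require $\dim M=d$. Clearly $M/y_1M$ is then Buchsbaum over $A/y_1A$.

The next formula is classical; see \cite[Corollary 3.2]{Sch} and \cite[Corollary 4.2]{Tr}. For completeness we give a standard proof, whose middle step is a $d$-sequence argument of Huneke \cite{Hu}.

\begin{theorem}[\bf Schenzel]\label{schenzel}
Let $M$ be Buchsbaum over $A$ and let $\fq=(x_1,\dots,x_d)$ be a parameter ideal of $A$. Then $h^j(M)<\infty$ for $j<d$, and there are integers $b_m(M)$ with
\[
\ell(M/\fq^nM)=\sum_{m=0}^db_m(M)\binom{n+m-1}{m}\quad\text{for all }n\ge1.
\]
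If $d>0$, then $b_0(M)=h^0(M)$ and $b_m(M)=\sum_{j=1}^m\binom{m-1}{j-1}h^j(M)$ for $0<m<d$.
\end{theorem}

\begin{proof}
We prove this, together with $\fn H^j_\fn(M)=0$ for $j<d$, by induction on $d$. The case $d=0$ is trivial. Let $d>0$, $x=x_1$, $M'=M/xM$ and $U=0:_M\fn$. For all $t\ge1$ we have $U=0:_Mx^t$, so $U=H^0_\fn(M)$. The sequence $0\to M/U\xrightarrow{x^t}M\to M/x^tM\to0$ gives exact sequences
\[
H^j_\fn(M)\xrightarrow{x^t}H^j_\fn(M)\to H^j_\fn(M/x^tM)\to H^{j+1}_\fn(M)\xrightarrow{x^t}H^{j+1}_\fn(M)\qquad(j\ge0).
\]
Each element of $H^{j+1}_\fn(M)$ comes from $H^j_\fn(M/x^tM)$ for some $t$, so by induction it is killed by $\fn$ if $j+1<d$. Hence the Artinian modules $H^j_\fn(M)$, $j<d$, have finite length, and $t=1$ gives
\begin{equation}\label{pascal}
h^j(M')=h^j(M)+h^{j+1}(M)\qquad(0\le j<d-1).
\end{equation}

Put $\fq_i=(x_1,\dots,x_i)$ and $U_i=\fq_iM:_M\fn$. We claim that
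\[
U_i\cap\fq^{n+1}M=\fq_i\fq^nM\qquad(0\le i\le d,\ n\ge0).
\]
Use induction on $n$ and, for fixed $n$, descending induction on $i$, the case $i=d$ being trivial. As $U_i\subseteq U_{i+1}$, an element of the left side is congruent modulo $\fq_i\fq^nM$ to $x_{i+1}v$ with $v\in\fq^nM$. Then $x_{i+1}^2v\in\fq_iM$, so $v\in U_i$. If $n=0$, this gives $x_{i+1}v\in\fq_iM$. If $n>0$, it gives $v\in\fq_i\fq^{n-1}M$. The claim follows.

The cases $i=1$ and $i=0$ show that $\fq^{n+1}M:_Mx=\fq^nM\oplus U$ for $n\ge1$. Therefore
\[
\ell(M'/\fq^{n+1}M')=\ell(M/\fq^{n+1}M)-\ell(M/\fq^nM)+h^0(M)\qquad(n\ge1).
\]
Summing, we get $\ell(M/\fq^nM)=\sum_{t=1}^n\ell(M'/\fq^tM')-(n-1)h^0(M)$. By induction this has the required form, with $b_0(M)=h^0(M)$, $b_1(M)=b_0(M')-h^0(M)$, and $b_m(M)=b_{m-1}(M')$ for $m\ge2$. Now apply \eqref{pascal} and Pascal's rule.
\end{proof}

\section{The tight Hilbert function and an embedding of $R$}\label{embed}

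Let $R$ be complete, reduced and equidimensional, of characteristic $p>0$ and dimension $d\ge1$, and let $Q=(x_1,\dots,x_d)$ be any parameter ideal. Choose a coefficient field $k$, and put
\[
A=k[[x_1,\dots,x_d]]\subseteq R,\qquad \fn=(x_1,\dots,x_d)A.
\]
Then $A$ is regular, and $R$ is a finite torsion-free $A$-module of rank $e_0(Q)$. The length and the local cohomology of an $R$-module may be computed over $A$.

The first lemma, with its proof, goes back to Hochster and Huneke; compare \cite[Section 7]{HH90}.

\begin{lemma}\label{intersect}
For ideals $I,J$ of $A$, we have $(IR)^*\cap(JR)^*=((I\cap J)R)^*$.
\end{lemma}

\begin{proof}
Choose a free $A$-submodule $L\subseteq R$ and $0\ne a\in A$ with $aR\subseteq L$. If $z$ lies in the left side, there is $c\in R^\circ$ with $cz^q\in I^{[q]}R\cap J^{[q]}R$ for $q\gg0$. Since Frobenius is flat on $A$,
\[
acz^q\in I^{[q]}L\cap J^{[q]}L=(I\cap J)^{[q]}L.
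\]
As $ac\in R^\circ$, the element $z$ lies in the right side. The other inclusion is clear.
\end{proof}

\begin{proposition}\label{key}
There is an exact sequence of $A$-modules $0\to R\to G\to C\to0$, with $G=A^s$ for some integer $s$, such that
\begin{enumerate}
\item[\rm(a)] $R\cap IG=(IR)^*$ whenever $I$ is a parameter ideal of $A$ or a power of $\fn$;
\item[\rm(b)] $H^{j-1}_\fn(C)\cong H^j_\fm(R)$ for $1\le j<d$, and $H^{d-1}_\fn(C)\cong\zs$.
\end{enumerate}
In particular, for all $n\ge1$,
\begin{equation}\label{HF}
\ell(R/(Q^n)^*)=s\binom{n+d-1}{d}-\ell(C/\fn^nC).
\end{equation}
\end{proposition}

\begin{proof}
Let $E=H^d_\fn(A)$, the injective hull of $k$ over $A$, so that $H^d_\fn(-)=-\otimes_AE$. The $A$-module $H^d_\fm(R)/\zs$ is Artinian, so it embeds in some $E^s$. This gives a map $R\otimes_AE\to E^s$ with kernel $\zs$. Since $A$ is complete,
\[
\Hom_A(R\otimes_AE,E^s)=\Hom_A(R,\Hom_A(E,E^s))=\Hom_A(R,A^s).
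\]
Hence our map is $H^d_\fn(\varphi)$ for some $A$-linear map $\varphi:R\to G=A^s$.

Let $I=(y_1,\dots,y_d)$ be a parameter ideal of $A$. The $y_i$ form a regular sequence on $G$, so the natural map $G/IG\to H^d_\fn(G)$ is injective. With (T1), this gives for $z\in R$
\[
\varphi(z)\in IG\iff\Big[\frac{\varphi(z)}{y_1\cdots y_d}\Big]=0\iff\Big[\frac z{y_1\cdots y_d}\Big]\in\zs\iff z\in(IR)^*.
\]
Thus $\varphi^{-1}(IG)=(IR)^*$. By Lemma \ref{intersect}, the same holds when $I$ is a finite intersection of parameter ideals. This covers the powers of $\fn$, because comparing monomials gives the familiar decomposition (see \cite{HRS}, and \cite{MQ2} for a similar use)
\[
\fn^n=\bigcap\,(x_1^{a_1},\dots,x_d^{a_d}),\qquad\text{over all }a_i\ge1\text{ with }a_1+\dots+a_d=n+d-1.
\]

An element of $\ker\varphi$ lies in $((x_1^t,\dots,x_d^t)R)^*$ for all $t$. By Krull's intersection theorem it is killed by a parameter test element, so it is zero. We may therefore identify $R$ with $\varphi(R)$ and put $C=G/R$. Then (a) holds, and (b) follows from the long exact sequence of local cohomology, since $H^j_\fn(G)=0$ for $j<d$. Finally, by (a) the sequence $0\to R/(Q^n)^*\to G/\fn^nG\to C/\fn^nC\to0$ is exact, which gives \eqref{HF}.
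\end{proof}

The coordinates of $\varphi$ generate the Matlis dual of $H^d_\fm(R)/\zs$. This is Smith's parameter test module \cite{Sm95}, viewed inside $\omega_R=\Hom_A(R,A)$.

\begin{remark}
The lower bound of \cite[Theorem 3.2]{DQV} follows at once. By (a), $R/Q^*$ embeds in $G/\fn G$, so $R$ contains a free direct summand $L$ of $G$ of rank $\ell(R/Q^*)$. By (a) again, $L/\fn^nL$ embeds in $R/(Q^n)^*$. Hence $\ell(R/(Q^n)^*)\ge\ell(R/Q^*)\binom{n+d-1}{d}$. This extends to all excellent equidimensional local rings, since killing nilpotents and completing change neither side.
\end{remark}

\section{The coefficients $e_i^*(Q)$ and F-rational local rings}\label{formulas}

We keep the notation of Section \ref{embed}, as Remark \ref{complete} allows.

\begin{lemma}\label{buchs}
If $Q$ satisfies \eqref{test}, then $R$ and $C$ are Buchsbaum over $A$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_d$ be a system of parameters of $A$, and put $I_i=(y_1,\dots,y_i)$. Apply Proposition \ref{key}(a) and \eqref{test} to the parameter ideals $J_t=I_i+(y_{i+1}^t,\dots,y_d^t)$. We obtain
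\begin{equation}\label{kill}
\fn(R\cap I_iG)\subseteq\bigcap_{t\ge1}J_tR=I_iR\qquad(0\le i\le d).
\end{equation}
Now let $i<d$ and $y=y_{i+1}$, a nonzerodivisor on $G/I_iG$.

If $r\in R$ and $yr\in I_iR$, then $r\in R\cap I_iG$, so $\fn r\subseteq I_iR$. Thus $R$ is Buchsbaum over $A$.

If $g\in G$ and $yg\in R+I_iG$, write $yg\equiv r\pmod{I_iG}$ with $r\in R$. Then $r\in R\cap I_{i+1}G$. For $a\in\fn$, \eqref{kill} gives $r'\in R$ with $ar\equiv yr'\pmod{I_iR}$. Hence $y(ag-r')\in I_iG$, and so $ag\in R+I_iG$. Thus $C$ is Buchsbaum over $A$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{buchs}, Theorem \ref{schenzel} applies to $R$ and $C$ with $\fq=\fn$. Put $h^d=\ell(\zs)$. By Proposition \ref{key}(b), $h^{j-1}(C)=h^j$ for $1\le j\le d$. So these lengths are finite, and
\begin{equation}\label{bC}
b_0(C)=h^1,\qquad b_m(C)=\sum_{j=2}^{m+1}\binom{m-1}{j-2}h^j\quad(0<m<d).
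\end{equation}
Since $b_d(C)=\rank C=s-e_0(Q)$, equation \eqref{HF} reads
\begin{equation}\label{HF2}
\ell(R/(Q^n)^*)=e_0(Q)\binom{n+d-1}{d}-\sum_{m=0}^{d-1}b_m(C)\binom{n+m-1}{m}\qquad(n\ge1).
\end{equation}
Therefore $e_i^*(Q)=(-1)^{i-1}b_{d-i}(C)$ for $1\le i\le d$. In view of \eqref{bC}, this is (2), (3) and (4).

For (1), put $\beta_m=\sum_{j=1}^m\binom{m-1}{j-1}h^j$ for $0\le m\le d$. Since $h^0=0$, Theorem \ref{schenzel} for $R$ says that $e_i(Q)=(-1)^i\beta_{d-i}$ for $1\le i\le d$. By \eqref{bC} and Pascal's rule, $b_m(C)=\beta_{m+1}-\beta_m$ for $0\le m<d$. Hence $e_i^*(Q)=e_{i-1}(Q)+e_i(Q)$ for $2\le i\le d$, and $e_1^*(Q)=\beta_d+e_1(Q)$. Finally, for $n=1$ the sum in \eqref{HF2} telescopes, and gives $\beta_d=e_0(Q)-\ell(R/Q^*)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{maincor}]
With $h^d=\ell(\zs)$ as above, we have shown that
\[
e_1^*(Q)-e_1(Q)=\sum_{j=1}^d\binom{d-1}{j-1}h^j\qquad\text{and}\qquad e_1^*(Q)=\sum_{j=2}^d\binom{d-2}{j-2}h^j.
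\]
Also $h^0=0$, so $\depth R\ge2$ means $h^1=0$. Each of the two numerical conditions is therefore equivalent to $h^1=\dots=h^d=0$. By (T4), so is F-rationality.
\end{proof}

\begin{remark}
In this setting the formula of Ma and Quy, an input in \cite{DQV}, is now a consequence. Theorem \ref{schenzel} gives $\ell(R/Q)=e_0(Q)+\sum_{m<d}\beta_m$, whence $\ell(Q^*/Q)=\sum_{m\le d}\beta_m=\sum_{j=1}^d\binom djh^j$.
\end{remark}

\section{Huneke's question for $S_2$ rings}\label{huneke}

For an arbitrary parameter ideal, $C$ need not be Buchsbaum. We can still interpret $e_1^*(Q)$ by discarding coordinates of $G$ until the cokernel is torsion.

\begin{proof}[\bf Proof of Theorem \ref{S2}]
We may assume that $R$ is complete and use the notation of Section \ref{embed}. By Proposition \ref{key}(b) and (T4), $R$ is F-rational if and only if $H^j_\fn(C)=0$ for all $j<d$, that is, if and only if $C$ is free. In that case $R$ satisfies $S_2$, and $e_1^*(Q)=0$ by \eqref{HF}.

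For the converse, let $P$ be the polynomial ring $\gr_\fn(A)$, and consider the graded submodule
\[
N=\bigoplus_{n\ge0}\frac{R\cap\fn^nG}{R\cap\fn^{n+1}G}\subseteq\gr_\fn(G)=P^s.
\]
By \eqref{HF}, its rank is $e=s-\rank C=\rank_AR$. Linear algebra over the fraction field of $P$ gives $e$ coordinates such that the projection $P^s\to P^e$ is injective on $N$. Let $\psi:R\to A^e$ be the restriction to $R$ of the corresponding projection $G\to A^e$. The initial form in $P^s$ of a nonzero $z\in R$ lies in $N$, so $\psi(z)$ has the same $\fn$-adic order in $A^e$ as $z$ has in $G$. Thus $\psi$ is injective, and $\psi^{-1}(\fn^nA^e)=(Q^n)^*$. Its cokernel $D$ has rank zero, and
\[
\ell(R/(Q^n)^*)=e\binom{n+d-1}{d}-\ell(D/\fn^nD)\qquad(n\ge1).
\]
Hence $e_1^*(Q)\ge0$, as was first proved in \cite{MQ2}, and equality holds exactly when $\dim D\le d-2$.

Assume that $e_1^*(Q)=0$ and that $R$ satisfies $S_2$. Suppose that $D\ne0$, and let $\fp$ be an associated prime of $D$. It has height at least two, so the sequence $0\to R_\fp\to A_\fp^e\to D_\fp\to0$ gives $\depth_{A_\fp}R_\fp=1$. But $R$ is complete and equidimensional, so its primes over $\fp$ have the same height as $\fp$, and $S_2$ gives $\depth_{A_\fp}R_\fp\ge2$. This contradiction shows that $\psi$ is an isomorphism. So $R$ is a direct summand of $G$, and $C$ is free.
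\end{proof}

We end with two rings for which Proposition \ref{key} can be made explicit.

\begin{example}
Let $R=k[[x,y,z,w]]/((x,y)\cap(z,w))$ and $Q=(x+z,y+w)$, as in \cite[Example 5.4]{DQV}. Here $\zs=0$, and we may take $G=R/(x,y)\oplus R/(z,w)\cong A^2$. Then $C=k$, so $\ell(R/(Q^n)^*)=2\binom{n+1}{2}-1$ and $e_1^*(Q)=0$. As $\depth R=1$, the condition $S_2$ cannot be dropped from Theorem \ref{S2}.
\end{example}

\begin{example}
Let $R=k[[x,y,z]]/(x^3+y^3+z^3)$ with $p\ge5$, and let $Q=(x,y)$. It is well known that $0^*_{H^2_\fm(R)}$ is spanned over $k$ by $[z^2/(xy)]$. As $R=A\oplus Az\oplus Az^2$, we may take $\varphi(a+bz+cz^2)=(a,b,xc,yc)\in A^4$. Then $C\cong\fn$, and \eqref{HF} gives $\ell(R/(Q^n)^*)=3\binom{n+1}{2}-n$. Thus $e_1^*(Q)=1$ and $e_2^*(Q)=0$.
\end{example}

\end{document}
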